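\documentclass[onecolumn,eqsecnum,pra,aps]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}

\title{Curvature of the Bures metric on the manifolds of multimode Gaussian states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain in closed form the scalar curvature of the Bures metric on the manifold of all faithful $n$-mode Gaussian states, for every $n$, and on its submanifold of undisplaced states. On the latter we find the whole Riemann tensor and show that the best lower bound on the sectional curvature is $-8$. For $n\geq2$, the scalar curvature of the full manifold strictly decreases with each symplectic eigenvalue, and hence under any addition of classical Gaussian noise. Its infimum is the classical Fisher-Rao value $-2n(2n+1)^2$. On the undisplaced manifold, monotonicity holds if and only if $n\geq3$. The known curvatures of the mode-mixed and squeezed thermal states are recovered as the two-mode cases of a formula valid for a hierarchy of totally geodesic submanifolds.
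\end{abstract}
\maketitle

\section{Introduction}

How does the distinguishability of a Gaussian state (GS) from its neighbours change when the state gets noisier? Local distinguishability is described by the Bures metric, which is one quarter of the quantum Fisher information (QFI) metric \cite{BC}. Its scalar curvature $R$ controls the volume of small geodesic balls, which Petz interpreted as the average statistical uncertainty of a state \cite{Petz}. A smaller $R$ means a larger volume.

For GSs, $R$ was first computed on one-mode families \cite{Twamley,PS}. Marian and Marian \cite{MM} then evaluated it on two four-dimensional manifolds of two-mode GSs: the mode-mixed thermal states (MTSs) and the squeezed thermal states (STSs). The STS curvature turned out to have a saddle point, so it is not monotone in the thermal photon numbers. However, the two-mode GSs form a manifold of dimension fourteen, whose curvature cannot be read off from these submanifolds.

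The metric itself is known for any number of modes \cite{Monras,BBP}, and its algebraic structure has been studied recently \cite{Chatterjee,K1,K2}. Kerskens \cite{K1} lists the calculation of its curvature as a task still to be done. Two related problems have been solved. Dittmann \cite{Dittmann} found the Bures scalar curvature of finite-dimensional density matrices. Miller \cite{Miller} found the scalar curvature of a different metric, the Kubo-Mori one, on undisplaced $n$-mode GSs. He proved that it increases with the entropy for one mode and gave evidence for such behaviour with more modes. In this paper we compute the Bures curvature for all $n$ and decide for which $n$ it is monotone.

The paper is arranged as follows. Section II casts the metric into a form that covers all the manifolds of interest at once. In Sec.~III we derive the sectional curvature, Eq.~(\ref{K}), and its sharp lower bound. Section IV gives the scalar curvatures, first for the multimode analogues of the MTSs and STSs, Eq.~(\ref{Rspecial}), and then for arbitrary GSs, Eqs.~(\ref{main})--(\ref{phi3}). Section V establishes monotonicity and the sharp lower bounds, and Sec.~VI summarizes. Appendices A and B contain the trace calculations, and Appendix C proves two polynomial inequalities.

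\section{Bures metric for Gaussian states}

\subsection{Arbitrary Gaussian states}

An $n$-mode GS is specified by its mean quadratures $v\in\mathbb R^{2n}$ and its covariance matrix $\mathcal V$. It is faithful when $\mathcal V+\frac i2J>0$, where $J$ is the standard symplectic form. Let $\mathcal G_n$ be the manifold of faithful GSs, of dimension $2n^2+3n$, and let $\mathcal G_n^0$ be its submanifold $v=0$. We write the symplectic eigenvalues of $\mathcal V$ as $\bar n_j+\frac12$ and introduce
\begin{equation}
c_j:=1+\frac1{2\bar n_j(\bar n_j+1)}>1 .
\label{c}
\end{equation}
For a thermal mode, $c_j=\cosh(\hbar\omega_j/k_BT_j)$. Thus $c_j\to1$ is the classical limit, while $c_j\to\infty$ describes a pure mode.

Put $N:=2\mathcal V$ and $\sigma:=iJ$. The Bures metric on $\mathcal G_n$ is \cite{Monras,BBP}
\begin{equation}
ds_{\rm B}^2=\tfrac14\,dv^T\mathcal V^{-1}dv+\tfrac18\,g(dN,dN),
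\label{metric}
\end{equation}
where
\begin{equation}
g(A^\sharp,B^\sharp)=h(A,B):=\Tr(ANBN)-\Tr(A\sigma B\sigma),\qquad A^\sharp:=NAN-\sigma A\sigma .
\label{h}
\end{equation}
A matrix $A$ stands here for the one-form $\Tr(A\,dN)$. Then $h$ is the inverse metric, and $A^\sharp$ is the vector dual to $A$. We work with $h$ because it is a quadratic polynomial in $N$.

\subsection{A common framework}

Let $\sigma$ now be any Hermitian $m\times m$ matrix with $\sigma^2=I$. Consider the manifold $\mathcal N(\sigma)$ of Hermitian matrices $N$ with $N\pm\sigma>0$, and define $g$ on it by Eq.~(\ref{h}) with Hermitian $A,B$. A simultaneous congruence of $N$ and $\sigma$ is an isometry. At any given point we may therefore assume that
\begin{equation}
\sigma={\rm diag}(\sigma_\alpha),\quad \sigma_\alpha=\pm1,\qquad
X:=\sigma N={\rm diag}(x_\alpha),\qquad x_\alpha=\coth y_\alpha,
\label{diag}
\end{equation}
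where $y_\alpha$ is real and has the sign $\sigma_\alpha$. Define
\begin{equation}
E:={\rm diag}(e^{y_\alpha}),\quad S:={\rm diag}(S_\alpha),\quad S_\alpha:=\sinh y_\alpha,\quad
C_{\alpha\beta}:=\cosh(y_\alpha-y_\beta),\quad \tilde A:=|S|^{-1/2}A|S|^{-1/2}.
\end{equation}
Then $S_\alpha^{-2}=x_\alpha^2-1$ and $C_{\alpha\beta}=S_\alpha S_\beta(x_\alpha x_\beta-1)$, so that
\begin{equation}
N\pm\sigma=E^{\pm1}|S|^{-1},\qquad h(A,A)=\sum_{\alpha,\beta}C_{\alpha\beta}|\tilde A_{\alpha\beta}|^2 .
\label{hC}
\end{equation}
In particular, $g$ is Riemannian. We use this framework in two ways. Both rely on the fact that the fixed-point set of a group of isometries is totally geodesic \cite{Kobayashi}.

\emph{Undisplaced states.} For $m=2n$ and $\sigma=iJ$, complex conjugation is an isometry of $\mathcal N(\sigma)$, and its fixed-point set is $\mathcal G_n^0$. The Bures metric on this set is $g/8$. Apply Williamson's theorem and pass from quadratures to annihilation and creation operators. This gives Eq.~(\ref{diag}) with $\alpha\in\{\pm1,\dots,\pm n\}$ and
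\begin{equation}
x_{\pm j}=\pm(2\bar n_j+1),\qquad c_{\pm j}:=\cosh 2y_{\pm j}=c_j .
\label{signed}
\end{equation}
In this basis, the real symmetric matrices become the Hermitian matrices obeying $A_{\alpha\beta}=A_{-\beta,-\alpha}$.

\emph{Special states.} Take $m=m_++m_-$ modes. Set $\hat b_\alpha:=\hat a_\alpha$ and $\sigma_\alpha:=1$ for the first $m_+$ of them, and $\hat b_\alpha:=\hat a_\alpha^\dagger$ and $\sigma_\alpha:=-1$ for the others. Let $\mathcal G_{m_+,m_-}$ consist of the faithful GSs that commute with $\sum_\alpha\sigma_\alpha\hat a_\alpha^\dagger\hat a_\alpha$. This operator generates isometries, so $\mathcal G_{m_+,m_-}$ is totally geodesic in $\mathcal G_m$. Its states have $\langle\hat b_\alpha\rangle=\langle\hat b_\alpha\hat b_\beta\rangle=0$ and are specified by $N_{\alpha\beta}:=\langle\hat b_\alpha\hat b_\beta^\dagger+\hat b_\beta^\dagger\hat b_\alpha\rangle$. In the basis $(\hat b,\hat b^\dagger)$, the $2m\times2m$ matrices entering Eq.~(\ref{metric}) are $N\oplus N^*$ and $\sigma\oplus(-\sigma)$. Hence $\mathcal G_{m_+,m_-}=\mathcal N(\sigma)$, with the Bures metric $g/4$ and with $x_\alpha=\sigma_\alpha(2\bar n_\alpha+1)$. Up to coordinate singularities, $\mathcal G_{2,0}$ and $\mathcal G_{1,1}$ are the manifolds of faithful MTSs and STSs of Ref.~\cite{MM}.

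\section{Sectional curvature}

Let $\mathcal K(A,B):=g\big({\rm Riem}(A^\sharp,B^\sharp)B^\sharp,A^\sharp\big)$, with the sign chosen to be positive on a sphere. For an orthonormal pair this is the sectional curvature. We use the formula of Micheli, Michor, and Mumford \cite{MMM}. It states that, for one-forms that are constant in a chart, $\mathcal K=\mathcal K_1+\mathcal K_2+\mathcal K_3$ with
\begin{align}
\mathcal K_1&=\tfrac12\big[A^\sharp A^\sharp h(B,B)+B^\sharp B^\sharp h(A,A)-(A^\sharp B^\sharp+B^\sharp A^\sharp)h(A,B)\big],\notag\\
\mathcal K_2&=\tfrac14\big[h\big(dh(A,B),dh(A,B)\big)-h\big(dh(A,A),dh(B,B)\big)\big],\notag\\
\mathcal K_3&=-\tfrac34\,g\big([A^\sharp,B^\sharp],[A^\sharp,B^\sharp]\big).
\label{Mario}
\end{align}
Here the vector fields act as derivations, and the last line contains their Lie bracket. These terms are evaluated in Appendix A. With
\begin{equation}
Z_A:=E^{1/2}\tilde AE^{-1/2},\qquad L:=\tilde AS\tilde B-\tilde BS\tilde A,
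\end{equation}
and with $\|\cdot\|$ the Hilbert-Schmidt norm, the result is
\begin{equation}
\mathcal K(A,B)=-\frac18\|Z_AZ_B^\dagger-Z_BZ_A^\dagger\|^2-\frac18\|Z_A^\dagger Z_B-Z_B^\dagger Z_A\|^2
+\frac34\sum_{\alpha,\beta}\frac{|L_{\alpha\beta}|^2}{C_{\alpha\beta}} .
\label{K}
\end{equation}
By polarization, Eq.~(\ref{K}) determines the Riemann tensor of $\mathcal N(\sigma)$. It also holds on $\mathcal G^0_n$, which is totally geodesic.

Equation (\ref{hC}) gives $\|Z_A\|^2=h(A,A)$. For an orthonormal pair, each of the two norms in Eq.~(\ref{K}) is thus at most $2$, so $\mathcal K\geq-1$. Rescaling to $g/8$, we find that \emph{every Bures sectional curvature of $\mathcal G_n^0$ is at least $-8$}.

This bound is the best possible for every $n$. In terms of matrix units, choose $\tilde A=e_{1,-1}+e_{-1,1}$ and $\tilde B=i(e_{1,-1}-e_{-1,1})$. These are orthogonal, with $h(A,A)=h(B,B)=2c_1$, and $\mathcal K=-2\cosh4y_1+6S_1^2$. The Bures sectional curvature of their plane is $-8+6/c_1-2/c_1^2$, which tends to $-8$ as the first mode becomes pure.

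\section{Scalar curvatures}

\subsection{Contraction of the curvature tensor}

The scalar curvature of $g$ is the sum of $\mathcal K(A,B)$ as $A$ and $B$ run independently over an $h$-orthonormal basis. Let $\theta=0$ for $\mathcal N(\sigma)$ and $\theta=1$ for $\mathcal G_n^0$. By Eq.~(\ref{hC}), such a basis obeys the completeness relation
\begin{equation}
\sum_A\tilde A_{\alpha\beta}\tilde A_{\gamma\delta}
=\frac{\delta_{\alpha\delta}\delta_{\beta\gamma}+\theta\,\delta_{\alpha,-\gamma}\delta_{\beta,-\delta}}{(1+\theta)\,C_{\alpha\beta}} .
\label{complete}
\end{equation}
The case $\theta=1$ follows from the case $\theta=0$ by the orthogonal projection $\tilde A_{\alpha\beta}\mapsto\frac12(\tilde A_{\alpha\beta}+\tilde A_{-\beta,-\alpha})$. Introduce
\begin{equation}
T_\alpha:=\sum_\beta\frac{x_\beta-x_\alpha}{x_\alpha x_\beta-1}=\sum_\beta\tanh(y_\alpha-y_\beta),\qquad
G_\alpha:=\sum_\beta\frac1{x_\alpha x_\beta-1},\qquad
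\Theta:=\sum_{\alpha,\beta,\gamma}\frac{S_\gamma^2}{C_{\alpha\beta}C_{\beta\gamma}C_{\gamma\alpha}} .
\end{equation}
Expanding the squares in Eq.~(\ref{K}) produces four kinds of terms. We sum each of them with Eq.~(\ref{complete}), using $C_{\alpha,-\alpha}=c_\alpha$ and $2C_{\alpha\beta}C_{\alpha,-\beta}=c_\alpha+c_\beta$ when $\theta=1$. Writing $\langle\cdot\rangle:=(1+\theta)^2\sum_{A,B}$, we get
\begin{align}
\Sigma_1&:=\big\langle\Tr(\tilde AE^{\mp1}\tilde BE^{\pm1})^2\big\rangle
=m+\theta\Big[\sum_\alpha\frac2{c_\alpha}+\sum_{\alpha,\beta}\frac2{c_\alpha+c_\beta}\Big],\notag\\
\Sigma_2&:=\tfrac12\sum_\pm\big\langle\Tr(\tilde AE^{\mp1}\tilde BE^{\pm1}\tilde BE^{\mp1}\tilde AE^{\pm1})\big\rangle
=m(m+\theta)^2+\sum_\alpha(T_\alpha+\theta\tanh2y_\alpha)^2,\notag\\
\Sigma_3&:=\Big\langle\sum_{\alpha,\beta}\frac{(\tilde AS\tilde B)_{\alpha\beta}(\tilde BS\tilde A)_{\beta\alpha}}{C_{\alpha\beta}}\Big\rangle
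=\Theta+\theta\Big[\sum_{\alpha,\beta}\frac{4S_\alpha^2}{c_\alpha(c_\alpha+c_\beta)}+\sum_\alpha\frac{S_\alpha^2}{c_\alpha^2}\Big],\notag\\
\Sigma_4&:=\Big\langle\sum_{\alpha,\beta}\frac{(\tilde AS\tilde B)_{\alpha\beta}(\tilde AS\tilde B)_{\beta\alpha}}{C_{\alpha\beta}}\Big\rangle
=\sum_\alpha S_\alpha^2-\theta\Big[\sum_\alpha\frac{2S_\alpha^2}{c_\alpha^2}+\sum_{\alpha,\beta}\frac{2S_\alpha^2}{c_\beta(c_\alpha+c_\beta)}\Big].
\label{Sigmas}
\end{align}
In $\Sigma_1$, $\Sigma_3$, and $\Sigma_4$, the first term in square brackets arises when the second term of Eq.~(\ref{complete}) is used for exactly one of $A$ and $B$. The other arises when it is used for both. For $\Sigma_2$ it suffices to note that $(1+\theta)\sum_B\tilde BE^{\pm1}\tilde BE^{\mp1}$ is diagonal, with entries $m+\theta\mp(T_\alpha+\theta\tanh2y_\alpha)$.

The scalar curvature of $g$ is $[\frac12(\Sigma_1-\Sigma_2)+\frac32(\Sigma_3-\Sigma_4)]/(1+\theta)^2$. In both cases the Bures metric is $g/[4(1+\theta)]$, so its scalar curvature is
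\begin{equation}
R=\frac{2(\Sigma_1-\Sigma_2)+6(\Sigma_3-\Sigma_4)}{1+\theta}.
\label{RSigma}
\end{equation}
The triple sum $\Theta$ factorizes. Symmetrize its summand, express it through the $x_\alpha$, and use the polynomial identity
\begin{equation}
\sum_{\rm cyc}(x_\beta^2-1)(x_\gamma^2-1)=\sum_{\rm cyc}(x_\beta x_\gamma-1)\big[(x_\alpha-x_\beta)(x_\alpha-x_\gamma)+x_\alpha^2-1\big].
\end{equation}
This gives
\begin{equation}
\Theta=\sum_\alpha\big[T_\alpha^2+(x_\alpha^2-1)G_\alpha^2\big].
\label{Theta}
\end{equation}

\subsection{Special Gaussian states}

For $\theta=0$, Eqs.~(\ref{Sigmas})--(\ref{Theta}) yield the scalar curvature of every manifold $\mathcal G_{m_+,m_-}$:
\begin{equation}
R_{m_+,m_-}=-2(m^3-m)+\sum_{\alpha=1}^m\Big[4T_\alpha^2+6(x_\alpha^2-1)G_\alpha^2-\frac6{x_\alpha^2-1}\Big].
\label{Rspecial}
\end{equation}
For $m=2$ this is $-12+14(x_1-x_2)^2/(x_1x_2-1)^2+36/(x_1x_2-1)$. With $D:=2\bar n_1\bar n_2+\bar n_1+\bar n_2$, the two choices of the sign of $x_2$ give
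\begin{equation}
R_{2,0}=-12+\frac{14(\bar n_1-\bar n_2)^2}{D^2}+\frac{18}D,\qquad
R_{1,1}=-12+\frac{14(\bar n_1+\bar n_2+1)^2}{(D+1)^2}-\frac{18}{D+1}.
\end{equation}
Since $4\bar n_1\bar n_2(\bar n_1+1)(\bar n_2+1)=D^2-(\bar n_1-\bar n_2)^2=(D+1)^2-(\bar n_1+\bar n_2+1)^2$, these are exactly the functions $R_{\rm MT}$ and $R_{\rm ST}$ obtained by other methods in Ref.~\cite{MM}.

\subsection{Arbitrary Gaussian states}

Denote by $R_n^{(0)}$ and $R_n^{(1)}$ the Bures scalar curvatures of $\mathcal G_n^0$ and $\mathcal G_n$. Take $\theta=1$ and $m=2n$, let Latin indices run from $1$ to $n$, and put
\begin{equation}
\Phi_j:=\sum_k\frac1{c_j+c_k},\qquad\Psi_j:=\sum_k\frac{c_k-1}{c_j+c_k},\qquad W:=\sum_j\frac1{c_j},\qquad W_2:=\sum_j\frac1{c_j^2}.
\end{equation}
Pairing the indices $\beta=\pm k$ gives $T_j=2\Phi_j\sinh2y_j$ and $G_j=(c_j-1)\Psi_j$. We also have $2S_j^2=c_j-1$, $\sum_jc_j\Phi_j=n^2/2$, and $\sum_j\Phi_j/c_j=W^2/2$. After symmetrization in $\alpha$ and $\beta$, the two double sums in $\Sigma_3-\Sigma_4$ have the combined summand
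\[
\frac1{c_\alpha+c_\beta}+\frac1{2c_\alpha}+\frac1{2c_\beta}-\frac3{2c_\alpha c_\beta}.
\]
Consequently,
\begin{align}
\Sigma_1-\Sigma_2&=-2n(2n+1)^2-4n^2+4W+4W^2+2W_2+8\sum_j\big[\Phi_j-(c_j^2-1)\Phi_j^2\big],\notag\\
\Sigma_3-\Sigma_4&=(4n+3)W-6W^2-3W_2+\sum_j\big[8(c_j^2-1)\Phi_j^2+(c_j-1)(4\Psi_j^2-1)+4\Phi_j\big].
\end{align}
Equation (\ref{RSigma}) becomes
\begin{align}
R_n^{(0)}={}&-8n^3-12n^2-2n+(12n+13)W-14W^2-7W_2\notag\\
&+\sum_j\big[16(c_j^2-1)\Phi_j^2+3(c_j-1)(4\Psi_j^2-1)+20\Phi_j\big].
\label{R0}
\end{align}
The contribution of the displacements is found in Appendix B:
\begin{equation}
R_n^{(1)}=R_n^{(0)}+4n(n-1)-8W+\sum_j\Big[\frac{12}{c_j+1}-16\Phi_j\Big].
\label{R1}
\end{equation}

Since $n=\sum_j1$, every term above is a sum over at most three mode indices. As Miller did for the Kubo-Mori metric \cite{Miller}, we group the terms by the number of distinct indices. For $\epsilon=0,1$, the outcome is our main formula:
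\begin{equation}
\frac14R_n^{(\epsilon)}=\sum_j\varphi_1(c_j)+\sum_{j<k}\varphi_2(c_j,c_k)+\sum_{j<k<l}\varphi_3(c_j,c_k,c_l).
\label{main}
\end{equation}
With $s:=c+c'$ and $p:=cc'$, the three functions are
\begin{align}
\varphi_1(c)&=-6+\frac{11}c-\frac7{c^2}+\epsilon\Big(\frac3{c+1}-\frac4c\Big),\label{phi1}\\
\varphi_2(c,c')&=-22+\frac{6s-14}p+\frac{9p+25}s-\frac{14(p+1)}{s^2}+\epsilon\Big(2-\frac8s\Big),\label{phi2}\\
\varphi_3(c,c',c'')&=-4+\frac{12(c+c'+c'')(c-1)(c'-1)(c''-1)-16(c+c'+c''+cc'c'')}{(c+c')(c+c'')(c'+c'')}.\label{phi3}
\end{align}
The right-hand side of Eq.~(\ref{main}) is the scalar curvature of the QFI metric.

When all $c_j\to1$, the functions $\varphi_1,\varphi_2,\varphi_3$ tend to $-2-\frac52\epsilon$, $-14-2\epsilon$, and $-12$. The classical limits are therefore
\begin{equation}
R_{\rm cl}^{(0)}=-4n(n+1)(2n-1),\qquad R_{\rm cl}^{(1)}=-2n(2n+1)^2 .
\label{classical}
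\end{equation}
They are four times the Fisher-Rao scalar curvatures of the centred and of the general normal distributions on $\mathbb R^{2n}$ \cite{Andai}, which provides a second check.

\section{Monotonicity and sharp bounds}

\subsection{Dependence on the symplectic eigenvalues}

We prove the following statement. \emph{The function $R_n^{(1)}$ is strictly decreasing in each $\bar n_j$ if and only if $n\geq2$. The function $R_n^{(0)}$ has this property if and only if $n\geq3$.}

By Eq.~(\ref{c}) and symmetry, the question is whether $\partial R/\partial c_1>0$. Consider first the three-mode term, and abbreviate $s'=c'+c''$, $p'=c'c''$, and $d=(c'-1)(c''-1)\geq0$. Differentiation gives
\begin{align}
s'(c+c')^2(c+c'')^2\,\partial_c\varphi_3={}&12d\big[c^2+2(s'+p')c+s'^2+s'p'-p'\big]\notag\\
&+16\big[(p'+1)c^2+2s'c+s'^2-p'^2-p'\big].
\end{align}
The right-hand side increases with $c$. At $c=1$ it equals $(1+s'+p')[12d(1+s')-16d+32]$, which is positive because $s'\geq2$. Hence $\partial_c\varphi_3>0$, and
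\begin{equation}
\frac{c_1^2}4\frac{\partial R_n^{(\epsilon)}}{\partial c_1}\geq F_1^{(\epsilon)}(c_1)+\sum_{k=2}^nF_2^{(\epsilon)}(c_1,c_k),
\label{dR}
\end{equation}
with equality for $n\leq2$. Here
\begin{align}
F_1^{(\epsilon)}(c)&:=c^2\partial_c\varphi_1=\frac{14}c-11+\epsilon\Big[4-\frac{3c^2}{(c+1)^2}\Big],\notag\\
F_2^{(\epsilon)}(c,c')&:=c^2\partial_c\varphi_2=\frac{14}{c'}-6+\frac{c^2}{s^2}\Big[9c'^2+14c'-25+8\epsilon-\frac{28(c'^2-1)}s\Big].
\label{F}
\end{align}
The one-mode term $F_1$ is negative for large $c$, so it must be compensated by the two-mode terms. Appendix C proves that, for all $c,c'\geq1$,
\begin{equation}
F_2^{(0)}(c,c')\geq6-\frac6c,\qquad F_2^{(1)}(c,c')\geq10-\frac{14}c .
\label{ineq}
\end{equation}
In particular, $F_2^{(1)}\geq F_2^{(0)}\geq0$.

For $\epsilon=1$ we have $F_1^{(1)}>14/c-10$, so a single two-mode term makes the right-hand side of Eq.~(\ref{dR}) positive. For $\epsilon=0$, two such terms make it at least $1+2/c_1$. This proves monotonicity in the stated ranges.

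In the remaining cases the derivative changes sign. The right-hand side of Eq.~(\ref{dR}) is positive near $c_1=1$. For $n=1$ it tends to $-11+\epsilon$ as $c_1\to\infty$. For $n=2$ and $\epsilon=0$, it tends to $-5$ as $c_1\to\infty$ and $c_2\to1$. The proof is complete.

Adding classical Gaussian noise replaces $\mathcal V$ by $\mathcal V+Y$, with $Y\geq0$ and $Y\neq0$. None of the ordered symplectic eigenvalues decreases under this map \cite{BJ}, and at least one increases because the determinant does. Thus \emph{any such noise strictly lowers $R_n^{(1)}$ for $n\geq2$, and $R_n^{(0)}$ for $n\geq3$}.

\subsection{Lower bounds}

\emph{For every $n\geq2$,}
\begin{equation}
R_n^{(1)}>-2n(2n+1)^2,\qquad R_n^{(0)}>-4n(n+1)(2n-1),
\label{bounds}
\end{equation}
\emph{and both constants are the best possible.}

Sharpness follows from Eq.~(\ref{classical}). The inequalities follow from monotonicity, except for $R_2^{(0)}$. In that case put $\omega:=1/c_1+1/c_2\in(0,2)$ and $q:=1/(c_1c_2)$. Equation (\ref{main}) gives
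\begin{equation}
\frac14R_2^{(0)}+18=-16+17\omega-7\omega^2+\frac{9+25q}\omega-\frac{14q(1+q)}{\omega^2}.
\end{equation}
This is concave in $q$, and $\max(0,\omega-1)<q\leq\omega^2/4$. It is therefore enough to examine the endpoints:
\begin{itemize}
\item At $q=0$, with $\omega\leq1$, the value is at least $(9-16\omega+10\omega^2)/\omega$.
\item At $q=\omega-1\in(0,1)$, it is $(1-q)[7q+3+q/(1+q)]$.
\item At $q=w^2$, with $w:=\omega/2<1$, it is $3(1-w)(21w^2-10w+3)/(2w)$.
\end{itemize}
All three are positive, which proves Eq.~(\ref{bounds}).

One mode is exceptional. By Eq.~(\ref{phi1}), both $R_1^{(0)}$ and $R_1^{(1)}$ have the infimum $-24$. It is approached at the pure states and lies below the classical values.

\subsection{Behaviour at the physicality edge}

Let $n\geq2$ and order the modes so that $c_1\geq c_2\geq\cdots$. The functions $\varphi_1$ and $\varphi_2-9p/s$ are bounded, and $p/s$ lies between $\frac12\min(c,c')$ and $\min(c,c')$. Moreover, $-12\leq\varphi_3\leq36\min(c,c',c'')$, by its monotonicity and Eq.~(\ref{phi3}). Hence there is a constant $M_n$ such that
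\begin{equation}
18c_2-M_n\leq R_n^{(\epsilon)}\leq M_nc_2 .
\end{equation}
The curvature stays bounded when only one mode becomes pure. It tends to $+\infty$ exactly when the second smallest $\bar n_j$ tends to zero, and it then grows as the inverse of that number.

\section{Summary and conclusions}

We have obtained three results. First, Eq.~(\ref{K}) gives the Riemann tensor of the Bures metric on the undisplaced GSs, with the sharp lower bound $-8$ on the sectional curvature. Second, Eq.~(\ref{main}) gives the scalar curvature for any number of modes, with or without displacements, while Eq.~(\ref{Rspecial}) contains both formulae of Ref.~\cite{MM}. Third, we have found exactly when the scalar curvatures of $\mathcal G_n$ and $\mathcal G_n^0$ are monotone in the symplectic eigenvalues, and we have determined their infima.

The last result has a statistical meaning. In dimension $k$, a geodesic ball of small radius $r$ has the Euclidean volume multiplied by $1-Rr^2/[6(k+2)]+o(r^2)$. For two or more modes, classical noise therefore always increases the average statistical uncertainty of a GS within $\mathcal G_n$, and this uncertainty is largest in the classical limit. The saddle point found for the STSs in Ref.~\cite{MM} is a feature of that submanifold alone. Our arguments are specific to the Bures metric and do not address Miller's question on the Kubo-Mori curvature.

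\appendix
\section{Evaluation of the sectional curvature}

Use $X=\sigma N$ as the coordinate and put $a:=A\sigma$, $b:=B\sigma$. Then $h(a,b)=\Tr(aXbX-ab)$, $a^\sharp=XaX-a$, and $dh(a,b)=\Gamma_{ab}:=aXb+bXa$. Let $D_a$ be the derivative along $a^\sharp$, and let $\kappa:=ab-ba$. From $D_ab^\sharp=a^\sharp bX+Xba^\sharp$ we obtain
\begin{equation}
D_ab^\sharp+D_ba^\sharp=2X\Gamma_{ab}X-\{X,\{a,b\}\},\qquad D_ab^\sharp-D_ba^\sharp=X\kappa-\kappa X .
\label{D}
\end{equation}
The terms of degree two in $X$ will be combinations of
\begin{align}
\tau_1&:=\Tr(XaXbab+XbXaba),&\tau_2&:=\Tr\big(XaX\{a,b^2\}+XbX\{b,a^2\}\big),\notag\\
\tau_3&:=\Tr(XabXab+XbaXba),&\tau_4&:=\Tr(Xa^2Xb^2),\qquad\tau_5:=\Tr(XabXba).
\end{align}
We also write $\tau_0:=\Tr[aX,bX]^2$.

The product rule splits $\mathcal K_1$ into two parts:
\begin{align}
\Tr\big[(ba^\sharp)^2+(ab^\sharp)^2-ab^\sharp ba^\sharp-aa^\sharp bb^\sharp\big]&=\tau_0+\Tr\kappa^2-2\tau_1+\tau_2,\notag\\
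\tfrac12\Tr\big[(D_aa^\sharp)\Gamma_{bb}+(D_bb^\sharp)\Gamma_{aa}-(D_ab^\sharp+D_ba^\sharp)\Gamma_{ab}\big]&=-\tau_0+\tau_1-\tfrac12\tau_2 .
\end{align}
Next,
\begin{equation}
\mathcal K_2=\tfrac14\big[h(\Gamma_{ab},\Gamma_{ab})-h(\Gamma_{aa},\Gamma_{bb})\big]=\tfrac14\tau_0-\tfrac14\tau_3-\tfrac12\tau_4+\tau_5 .
\end{equation}
At a diagonal $X$, a vector $Y$ has the squared length $\sum Y_{\alpha\beta}Y_{\beta\alpha}/(x_\alpha x_\beta-1)$. Apply this to the bracket in Eq.~(\ref{D}), and use $(x_\alpha-x_\beta)^2=(x_\alpha x_\beta-1)^2-(x_\alpha^2-1)(x_\beta^2-1)$. This yields
\begin{equation}
\mathcal K_3=\tfrac34(\tau_3-2\tau_5-\Tr\kappa^2)+\tfrac34\Lambda,\qquad
\Lambda:=-\sum_{\alpha,\beta}\kappa_{\alpha\beta}\kappa_{\beta\alpha}\frac{(x_\alpha^2-1)(x_\beta^2-1)}{x_\alpha x_\beta-1}.
\end{equation}
Adding the three contributions, we get
\begin{equation}
4\mathcal K-3\Lambda=\tau_0+\Tr\kappa^2-4\tau_1+2\tau_2+2\tau_3-2\tau_4-2\tau_5 .
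\label{poly}
\end{equation}

Now let $\lambda:=aXb-bXa$. It satisfies $\Tr(\lambda X)^2=\tau_0$, $\Tr\lambda^2=\tau_3-2\tau_4$, and $\Tr(\lambda X\kappa+\lambda\kappa X)=2\tau_1-\tau_2$. Since also $\Tr(\kappa X)^2=\tau_3-2\tau_5$, the right-hand side of Eq.~(\ref{poly}) equals
\begin{align}
\Tr(\lambda X-\kappa)^2+\Tr(\lambda-\kappa X)^2&=\tfrac12\sum_\pm\Tr\big[(\lambda\mp\kappa)(X\pm I)\big]^2\notag\\
&=\tfrac12\sum_\pm\Tr\big\{[A(N\mp\sigma)B-B(N\mp\sigma)A](N\pm\sigma)\big\}^2 .
\end{align}
By Eq.~(\ref{hC}), the last two traces are those of the squares of the anti-Hermitian matrices $Z_AZ_B^\dagger-Z_BZ_A^\dagger$ and $Z_A^\dagger Z_B-Z_B^\dagger Z_A$. Finally, $\kappa=|S|^{1/2}L|S|^{1/2}\sigma$ gives $\kappa_{\alpha\beta}\kappa_{\beta\alpha}=-S_\alpha S_\beta|L_{\alpha\beta}|^2$, so that $\Lambda=\sum|L_{\alpha\beta}|^2/C_{\alpha\beta}$. This proves Eq.~(\ref{K}).

\section{Contribution of the displacements}

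The QFI metric on $\mathcal G_n$ is $\frac12g+dv^T\mathcal V^{-1}dv$. Its projection onto $\mathcal G_n^0$ is a Riemannian submersion with flat fibres and an integrable horizontal distribution. Along $B^\sharp$, the fibres have the shape operator $\frac12N^{-1}B^\sharp$, up to sign and similarity. With $\ell:=\ln\det N$, O'Neill's formula for the scalar curvature (Ref.~\cite{Besse}, Corollary 9.37) reads
\begin{equation}
\tfrac14\big(R_n^{(1)}-R_n^{(0)}\big)=2\Delta\ell-\tfrac12h(d\ell,d\ell)-\tfrac12\sum_B\Tr(N^{-1}B^\sharp)^2 .
\label{ONeill}
\end{equation}
Here $\Delta$ is the trace of the Hessian on $(\mathcal G_n^0,g)$, and $B$ runs over an $h$-orthonormal basis.

For a constant one-form $B$, we have $\nabla_{B^\sharp}B^\sharp=\frac12{\rm grad}\,h(B,B)=(BNB)^\sharp$. Also $B^\sharp\ell=\Tr(BN-N^{-1}\sigma B\sigma)$. At the point (\ref{diag}) it follows that
\begin{equation}
{\rm Hess}\,\ell\,(B^\sharp,B^\sharp)=B^\sharp B^\sharp\ell-(BNB)^\sharp\ell=\Tr(BNBN^{-1})-\Tr(BN^{-1}BN^{-1}).
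\end{equation}
Equation (\ref{complete}) gives $\sum_B|B_{\alpha\beta}|^2=\frac12(1+\delta_{\alpha,-\beta})/|x_\alpha x_\beta-1|$. We further use $x_j^2=(c_j+1)/(c_j-1)$ and $(x_j^2-1)/(x_j^2x_k^2-1)=(c_k-1)/(c_j+c_k)$. The three terms are then
\begin{align}
2\Delta\ell&=\sum_{\alpha,\beta}\frac{(1+\delta_{\alpha,-\beta})(x_\alpha^2-1)}{x_\alpha x_\beta(x_\alpha x_\beta-1)}
=2n^2-2W+\sum_j\Big[\frac4{c_j+1}-4\Phi_j\Big],\notag\\
h(d\ell,d\ell)&=\sum_\alpha\Big(1-\frac1{x_\alpha^2}\Big)=\sum_j\frac4{c_j+1},\notag\\
\sum_B\Tr(N^{-1}B^\sharp)^2&=\frac12\sum_{\alpha,\beta}(1+\delta_{\alpha,-\beta})\Big(1-\frac1{x_\alpha x_\beta}\Big)=2n^2+2n-\sum_j\frac2{c_j+1}.
\end{align}
Inserting them into Eq.~(\ref{ONeill}) gives Eq.~(\ref{R1}).

\section{The inequalities for the two-mode term}

By Eq.~(\ref{F}), the inequalities (\ref{ineq}) assert that the polynomials
\begin{align}
H_0&:=cc's^3\big(F_2^{(0)}-6+6/c\big)=(14c+6c'-12cc')s^3+c'c^3\big[(9c'^2+14c'-25)s-28(c'^2-1)\big],\notag\\
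H_1&:=cc's^3\big(F_2^{(1)}-10+14/c\big)=H_0+8c'c^3s+4c'(2-c)s^3
\end{align}
are non-negative for $c,c'\geq1$. Put $c=1+u$ and $c'=1+z$, with $u,z\geq0$. The coefficients of the powers of $u$ are
\[
\begin{array}{c|l|l}
&H_0&H_1\\ \hline
u^0&3z^4+3z^3+4z^2+50z+60&7z^4+31z^3+84z^2+154z+108\\
u^1&15z^4+14z^3-55z^2-12z+98&11z^4-2z^3-43z^2+84z+170\\
u^2&27z^4+84z^3+51z^2-36z+54&27z^4+72z^3+27z^2+102\\
u^3&9z^4+58z^3+115z^2+20z+10&9z^4+58z^3+111z^2+36z+30\\
u^4&9z^3+41z^2+18z&9z^3+41z^2+22z+4
\end{array}
\]
Only three entries contain negative terms. Since $2z\leq z^2+1$, the $u^1$ entries of $H_0$ and $H_1$ are at least $15z^4-61z^2+92$ and $10z^4-44z^2+170$, respectively. The $u^2$ entry of $H_0$ is at least $51z^2-36z+54$. Each of these is a quadratic, in $z^2$ or in $z$, with a negative discriminant. All entries are therefore non-negative, and Eq.~(\ref{ineq}) follows.

\end{document}
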